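\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Areas of triangles by counting lines]{Areas of triangles in planes over finite fields, by counting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown, by a direct count and the pigeonhole principle, that any $q+1$ points of $\F_q^2$ span triangles on a common base with at least $\frac q2$ distinct nonzero areas, and that for $q+3$ points the inequality is strict. This proves both parts of a theorem of Iosevich, Rudnev and Zhai at once, and lowers the threshold in the second part from $64q\log_2 q$ to $q+3$. No Fourier analysis, incidence theorem or Cauchy--Schwarz inequality is used.

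The bounds are sharp for a common base. A weighted form of the count gives $q-o(q)$ areas at almost every point of a set $E$ as soon as $|E|/q\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem of combinatorial geometry asks how few distinct triangle areas a finite point set can determine. For $n$ non-collinear points in $\R^2$ the answer is $\lfloor\frac{n-1}{2}\rfloor$, as conjectured by Erd\H os, Purdy and Straus (\cite{EPS}) and proved by Pinchasi (\cite{Pi}).

In the plane over the field $\F_q$ with $q$ elements, the first results (\cite{HI}, \cite{V1}) required about $q^{3/2}$ points to produce a positive proportion of all areas. More than $q$ points are certainly needed, since a line determines no nonzero area. The main theorem of Iosevich, Rudnev and Zhai (\cite[Theorem 1]{IRZ}) makes two assertions about a set $E\subseteq\F_q^2$. First, if $|E|>q$, then at least $\frac{q-1}{2}$ nonzero areas occur on a common base. Second, if $|E|\geq 64q\log_2q$ and $q$ is large, then more than $\frac q2$ nonzero areas occur at a common vertex.

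They prove the first assertion by averaging an additive energy over directions and applying the Cauchy--Schwarz inequality. For the second they combine Vinh's incidence bound (\cite{V}) with a dyadic decomposition to obtain a Beck-type theorem, and then apply a Fourier-analytic estimate for dot products. The journal version (\cite{IRZ2}) obtains $q-o(q)$ areas at a positive proportion of the vertices when $|E|=\Omega(q\log q)$. Lund and Saraf (\cite{LS}) removed the logarithm by spectral graph theory, while keeping the Fourier estimate. They showed that $(1+\epsilon)q$ points give $c_\epsilon q$ areas at some vertex, where $c_\epsilon>0$ and $c_\epsilon\to1$ as $\epsilon\to\infty$.

\vskip.125in

In this note we derive both assertions from a count of the lines that meet $E$. As in \cite{IRZ}, areas are determinants. For distinct $z,w\in E$ let
$$
V_2^{z,w}(E)=\{\det(w-z,\,x-z):\,x\in E\}\setminus\{0\}
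$$
be the set of nonzero areas on the ordered base $(z,w)$. The set of nonzero areas pinned at $z$ and the set of all nonzero areas are then
$$
V_2^z(E)=\bigcup_{w\in E\setminus\{z\}}V_2^{z,w}(E),\qquad V_2(E)=\bigcup_{z\in E}V_2^z(E).
$$

\subsection{Statement of results:}

Throughout, $q$ is an arbitrary prime power.

\begin{theorem}\label{main}
Let $E\subseteq\F_q^2$.

\vskip.125in

i) If $|E|>q$, then there are distinct $z,w\in E$ with
$$|V_2(E)|\geq|V_2^{z,w}(E)|\geq\frac q2.$$

ii) If $|E|\geq q+3$, then there are distinct $z,w\in E$ with
$$|V_2^z(E)|\geq|V_2^{z,w}(E)|>\frac q2.$$
\end{theorem}

Since $64q\log_2q\geq q+3$ for every $q\geq2$, this contains both parts of \cite[Theorem 1]{IRZ}, with no largeness assumption on $q$. The whole proof is in Sections \ref{one} and \ref{two} and relies on no outside result. In particular, the Beck-type theorem of \cite{IRZ} is not needed.

\begin{remark}
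The last step of the proof, which finds a base in a prescribed direction and reads off areas from the lines parallel to it, is taken from \cite[Section 2]{IRZ}. The idea of choosing a good direction by averaging goes back to Bourgain, Katz and Tao (\cite{BKT}). The count (\ref{count}) below is dual to the standard lower bound for planar Kakeya sets, where the gain from a collinear triple is also well known. See Wolff (\cite{W}) and Blokhuis and Mazzocca (\cite[Sections 2 and 3]{BM}). Our contribution is the observation that this count can replace the energy argument, the Beck-type theorem and the Fourier estimate together.
\end{remark}

\begin{remark}
The shortest alternative we know of is the second moment method. Murphy and Petridis (\cite[Corollary 1]{MP}) compute $\sum_l|E\cap l|^2$ over all lines $l$, select a direction of small variance, and apply Cauchy--Schwarz to find $\frac{q|E|}{q+|E|}$ parallel lines meeting $E$. Followed by the last step just described, this too would yield the second assertion of \cite{IRZ}, as would a more careful version of the energy argument there. The proof below dispenses with both the moment computation and Cauchy--Schwarz.
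\end{remark}

For larger sets one can attach weights to the same count.

\begin{theorem}\label{large}
Let $k\geq1$ be an integer, and let $E\subseteq\F_q^2$ satisfy $|E|\geq k(q+1)$. Then for all but at most $q-1$ points $z\in E$ there is $w\in E\setminus\{z\}$ with
$$|V_2^z(E)|\geq|V_2^{z,w}(E)|\geq\frac{k}{k+1}\,q.$$
\end{theorem}

\begin{remark}
Taking $k=\lfloor\frac{|E|}{q+1}\rfloor$ gives the area theorem of Lund and Saraf. It also shows that if $|E|/q\to\infty$, then a proportion $1-o(1)$ of the points of $E$ pin $q-o(q)$ areas. Thus the stronger statement of the journal version \cite{IRZ2} is covered as well.
\end{remark}

Finally, conics and hyperovals, the extremal configurations of the planar Kakeya problem (\cite{BM}), show that the count loses nothing for a common base.

\begin{proposition}\label{sharp}
There is a set $E\subseteq\F_q^2$, of size $q+1$ if $q$ is odd and $q+2$ if $q$ is even, such that $|V_2^{z,w}(E)|\leq\lceil\frac q2\rceil$ for all distinct $z,w\in E$.
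\end{proposition}

\begin{remark}
Hence $\lceil\frac q2\rceil$ is exactly the number of areas on one ordered base that $q+1$ points guarantee. For even $q$, the common-base conclusion of Theorem \ref{main}~ii) fails with $q+2$ in place of $q+3$. For odd $q$, it already follows from part i). We make no claim of sharpness for the larger sets $V_2^z(E)$ and $V_2(E)$.
\end{remark}

\section{Proof of part i) of Theorem \ref{main}}\label{one}

\begin{proof}
The lines of $\F_q^2$ fall into $q+1$ directions, each consisting of $q$ parallel lines which partition the plane. Fix a direction in which the number of lines meeting $E$ is largest, and call this number $m$.

Take distinct points $x^0,\ldots,x^q\in E$. Of the $q+1$ lines through $x^j$, at most $j$ contain an earlier point. Counting each line at the first of these points that it contains, we get
\begin{equation}\label{count}
(q+1)m\;\geq\;(q+1)+q+(q-1)+\cdots+1\;=\;(q+1)\Big(\frac q2+1\Big).
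\end{equation}

Since $|E|>q$, one of the $q$ lines in the fixed direction contains two distinct points $z,w\in E$. These $q$ lines are precisely the level sets of the function $x\mapsto\det(w-z,\,x-z)$. The function therefore takes exactly $m$ values on $E$, one of which is zero. So
\begin{equation}\label{base}
|V_2^{z,w}(E)|=m-1,
\end{equation}
and this is at least $\frac q2$ by (\ref{count}).
\end{proof}

\section{Proof of part ii) of Theorem \ref{main}}\label{two}

\begin{proof}
Pick any $x^0\in E$. There are at least $q+2$ other points of $E$ and only $q+1$ lines through $x^0$, so two of these points are collinear with $x^0$. Use them as $x^1$ and $x^2$ in the preceding proof. Now only one line through $x^2$ contains an earlier point, so the third summand in (\ref{count}) improves from $q-1$ to $q$. Hence $m>\frac q2+1$, and (\ref{base}) gives $|V_2^{z,w}(E)|>\frac q2$.
\end{proof}

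\section{Proof of Theorem \ref{large}}

The weighted count that follows amounts to a special case of an inequality of Dawson and Sankoff (\cite{DS}). We prove it directly.

\begin{proof}
Fix the direction and the number $m$ as in Section \ref{one}. Put $n=k(q+1)$ and take distinct $x^0,\ldots,x^{n-1}\in E$. For each line $l$ through $x^j$, give the pair $(x^j,l)$ the weight
$$k-|l\cap\{x^0,\ldots,x^{j-1}\}|,$$
which may be negative. Each earlier point lies on exactly one line through $x^j$, so the weights at $x^j$ add up to $n-j$. The total weight is therefore $\frac{n(n+1)}2$.

Along any one line the successive weights are $k,k-1,k-2,\ldots$, so their sum is at most $\frac{k(k+1)}2$. As at most $(q+1)m$ lines meet $E$,
$$
(q+1)m\;\geq\;\frac{n(n+1)}{k(k+1)}\;=\;(q+1)\Big(\frac{kq}{k+1}+1\Big).
$$

The identity (\ref{base}) holds for any two distinct points $z,w\in E$ on a line in the fixed direction. So the required bound holds for every $z\in E$ that is not the only point of $E$ on its line. Since one of the $q$ lines contains at least two points of $E$, there are at most $q-1$ exceptions.
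\end{proof}

\section{Proof of Proposition \ref{sharp}}

\begin{proof}
Identify $\F_q^2$ with $\F_{q^2}$ as a vector space over $\F_q$, and let $S=\{x:\,x^{q+1}=1\}$, so that $|S|=q+1$. Take $E=S$ for odd $q$ and $E=S\cup\{0\}$ for even $q$. By the argument giving (\ref{base}), it suffices to show that at most $\lceil\frac q2\rceil+1$ lines in any one direction meet $E$.

Let $v\neq0$. The map $f(x)=v^qx-vx^q$ is $\F_q$-linear with kernel $\F_qv$, so exactly $|f(E)|$ lines parallel to $v$ meet $E$. On $S$ we have $f(x)=v^qx-v/x$, which is invariant under the involution $x\mapsto -v^{1-q}/x$ of $S$. This involution has at most two fixed points, whence
$$|f(S)|\leq\Big\lfloor\frac{q+3}2\Big\rfloor=\Big\lceil\frac q2\Big\rceil+1.$$

If $q$ is even, every element of $\F_q$ is a square. As $v^{q+1}\in\F_q\setminus\{0\}$, we have $t^2v^{q+1}=1$ for some $t\in\F_q$. Then $tv\in S$ and $f(tv)=0=f(0)$, so $f(E)=f(S)$ in this case too.
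\end{proof}

\end{document}
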